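\documentclass[11pt,a4paper]{amsart}

\usepackage[margin=3cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\renewcommand{\S}{\mathbf S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}
\setlist[enumerate]{wide,labelindent=0cm,label=\textnormal{(\roman*)},itemsep=4pt,topsep=4pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
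\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title[Hydrodynamic limit without spectral analysis]{Hydrodynamic limit for the non-cutoff Boltzmann equation without spectral analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cao and Carrapatoso on the strong, global-in-time convergence of the non-cutoff Boltzmann equation to the incompressible Navier-Stokes-Fourier system. It covers hard and soft potentials, the torus and the whole space, and yields the same rates for the same data. The spectral theory of the linearized equation is not used. Instead, we add one explicit corrector to the fluid solution and apply the basic energy inequality at each spatial frequency. The solutions of both equations are constructed along the way.
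\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When the mean free path of a gas is small, its kinetic description should reduce to a fluid one. Hilbert~\cite{H} proposed to justify this by expanding the particle density in powers of the Knudsen number; the book~\cite{SR} surveys what has been done since. Expansions are usually associated with very smooth fluid solutions, and strong convergence for rough data is usually obtained from the spectrum of the linearized equation. The purpose of this paper is to show that, in the setting of Cao and Carrapatoso~\cite{CC}, an expansion stopped at the first corrector is enough, even though the data have no derivatives.

The two models are recalled in Sections~\ref{sec:B} and~\ref{sec:NSF}, and the theorems are stated in Section~\ref{sec:results}.

\subsection{The Boltzmann equation}\label{sec:B}

Positions $x$ range over $\Omega_x=\T^3=\R^3/2\pi\Z^3$ or $\Omega_x=\R^3$, and velocities $v$ over $\R^3$. For a Knudsen number $\eps\in(0,1]$, the density $F^\eps(t,x,v)$ solves
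$$
\partial_tF^\eps+\frac1\eps v\cdot\nabla_xF^\eps=\frac1{\eps^2}Q(F^\eps,F^\eps),
$$
where
\begin{gather*}
Q(G,F)(v)=\int_{\R^3}\int_{\S^2}B(v-v_*,\sigma)\big(G(v'_*)F(v')-G(v_*)F(v)\big)\,\d\sigma\,\d v_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
The kernel is $B=|v-v_*|^\gamma b(\cos\vartheta)$, with $\vartheta$ the angle between $v-v_*$ and $\sigma$. As in~\cite{CC}, it is supported in $\vartheta\le\pi/2$, the function $\vartheta^{1+2s}\sin\vartheta\,b(\cos\vartheta)$ lies between two positive constants on $(0,\pi/2]$, and
\begin{equation}\label{eq:range}
0<s<1,\qquad \max\{-3,-\tfrac32-2s\}<\gamma\le1,\qquad\gamma+2s>-1 .
\end{equation}
This range contains both hard ($\gamma+2s\ge0$) and soft ($\gamma+2s<0$) potentials, and we never need to tell them apart.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and write $F^\eps=\mu+\eps\sqrt\mu f^\eps$. Then
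\begin{equation}\label{eq:B}
\partial_tf^\eps+\frac1\eps v\cdot\nabla_xf^\eps-\frac1{\eps^2}Lf^\eps=\frac1\eps\Gamma(f^\eps,f^\eps),\qquad f^\eps_{|t=0}=f^\eps_0,
\end{equation}
with $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $Lf=\Gamma(\sqrt\mu,f)+\Gamma(f,\sqrt\mu)$. The operator $L$ is symmetric and commutes with orthogonal changes of the variable $v$. Its kernel is spanned by the five functions $\sqrt\mu$, $v_j\sqrt\mu$, $|v|^2\sqrt\mu$. We write $\P$ for the orthogonal projection of $L^2_v$ onto $\Ker L$, and $\P^\perp=I-\P$. Conservation of mass, momentum and energy in collisions gives
\begin{equation}\label{eq:cons}
\P\big(\Gamma(f,g)+\Gamma(g,f)\big)=0 .
\end{equation}
On the torus we always assume that $\int_{\T^3}\P f_0^\eps\,\d x=0$.

\subsection{The Navier-Stokes-Fourier system}\label{sec:NSF}

The limit system for the density $\rho$, the velocity $u$, the temperature $\theta$ and the pressure $q$ is
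\begin{equation}\label{eq:NSF}
\left\{
\begin{aligned}
&\partial_tu+\Div_x(u\otimes u)+\nabla_xq=\nu_1\Delta_xu,\\
&\partial_t\theta+\Div_x(\theta u)=\nu_2\Delta_x\theta,\\
&\Div_xu=0,\qquad\rho+\theta=0,
\end{aligned}
\right.
\end{equation}
with $\nu_1,\nu_2>0$. The pressure is $q=(-\Delta_x)^{-1}\Div_x\Div_x(u\otimes u)$, taken mean-free on the torus. The unknown thus reduces to $U=(u,\theta)$. The data $U_0=(u_0,\theta_0)$ are always \emph{well-prepared}, meaning that $\Div_xu_0=0$ and $\rho_0=-\theta_0$. On the torus they are also mean-free.

\section{Main results}\label{sec:results}

The result we are after is the limit theorem of~\cite{CC}, Theorem~\ref{theo:limit} below. Theorems~\ref{theo:B} and~\ref{theo:NSF} supply the two solutions that it compares. We prove all three, so that no statement of~\cite{CC} is used.

We first fix the notation. Let $H=L^2(\R^3_v)$, with $\la f,g\ra=\int f\bar g\,\d v$, and let $\la v\ra=(1+|v|^2)^{1/2}$. Let $V$ be the Hilbert space introduced in~\cite{AMUXY1}, called $H^{s,*}_v$ in~\cite{CC}, whose norm is
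\begin{equation}\label{eq:V}
\|f\|_V^2=\iiint B\,\Big\{\mu(v_*)|f(v')-f(v)|^2+|f(v_*)|^2\big(\sqrt\mu(v')-\sqrt\mu(v)\big)^2\Big\}\,\d\sigma\,\d v_*\,\d v .
\end{equation}
Its dual for the pairing $\la\cdot,\cdot\ra$ is $V'$.

We set $\widehat f(\xi)=(2\pi)^{-3}\int_{\Omega_x}e^{-\ii x\cdot\xi}f\,\d x$, so that products become convolutions. On the torus, $\xi\in\Z^3$ and integrals in $\xi$ are sums. In the whole space we fix $p\in(3/2,\infty]$. Put
$$
E_\xi=L^1_\xi\quad\text{if }\Omega_x=\T^3,\qquad E_\xi=L^1_\xi\cap L^p_\xi\quad\text{if }\Omega_x=\R^3,\qquad a(\xi)=\frac{|\xi|}{\la\xi\ra}.
$$
We shall use the two inequalities
\begin{equation}\label{eq:E}
\|\phi*\psi\|_{E_\xi}\le\|\phi\|_{E_\xi}\|\psi\|_{L^1_\xi},\qquad\|\phi\|_{L^1_\xi}\lesssim\|a\phi\|_{E_\xi}.
\end{equation}
The first is Young's inequality. The second holds on the torus when $\phi(0)=0$. In the whole space it follows from H\"older's inequality, since $|\xi|^{-1}\in L^{p'}(\{|\xi|\le1\})$.

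Mixed norms are computed from right to left, and time runs over $\R_+$. For example, $\|\widehat f\|_{L^1_\xi L^\infty_tH}=\int\sup_{t\ge0}\|\widehat f(t,\xi)\|_H\,\d\xi$. The constants in $\lesssim$ depend only on $B$, $p$, $\nu_1$ and $\nu_2$.

\subsection{Well-posedness for the rescaled Boltzmann equation}

Let $\mathscr X$ be the Banach space of functions $f$ such that $\widehat f(\cdot,\xi)\in C(\R_+;H)$ for almost every $\xi$ and
$$
\|f\|_{\mathscr X}:=\|\widehat f\|_{E_\xi L^\infty_tH}+\frac1\eps\|\P^\perp\widehat f\|_{E_\xi L^2_tV}+\|a\P\widehat f\|_{E_\xi L^2_tH}<\infty .
$$
On the torus we also require $\P\widehat f(t,0)=0$. Mild solutions are understood frequency by frequency, see Remark~\ref{rem:mild}.

\begin{theo}[Global solutions of the Boltzmann equation]\label{theo:B}
There is $\eta_0>0$ such that, if $\eps\in(0,1]$ and $\|\widehat f^\eps_0\|_{E_\xi H}\le\eta_0$, then \eqref{eq:B} has a unique global mild solution $f^\eps\in\mathscr X$. It satisfies $\|f^\eps\|_{\mathscr X}\lesssim\|\widehat f_0^\eps\|_{E_\xi H}$.
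\end{theo}

For $\eps=1$, these spaces come from Duan, Liu, Sakamoto and Strain~\cite{DLSS} and from Duan, Sakamoto and Ueda~\cite{DSU}. The uniform statement and the fixed-point scheme that we follow are due to~\cite{CC}. We depart from that paper in the estimate of $\P f$, which is obtained there from a moment functional with three ordered small parameters, following~\cite{Strain}. We use a compensating operator in the sense of Kawashima~\cite{K} (see~\cite{MZ} for another finite-rank construction). Ours is just $\ii\,\xi\cdot\nabla_v$ compressed to finitely many Hermite functions. Its sign comes from the commutator of $\nabla_v$ with the transport operator, as in~\cite{MN,Villani}.

\subsection{Well-posedness for the Navier-Stokes-Fourier system}

Let $\mathscr Y$ be the space of functions $U$, mean-free on the torus, with
$$
\|U\|_{\mathscr Y}:=\|\widehat U\|_{E_\xi L^\infty_t}+\||\xi|\widehat U\|_{E_\xi L^2_t}<\infty.
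$$
For a locally absolutely continuous function $z$ of time and a frequency $\xi$, we define
\begin{equation}\label{eq:bracket}
[z]_\xi:=\|z\|_{L^\infty_t}+\||\xi|z\|_{L^2_t}+\|\partial_tz\|_{L^1_t},
\end{equation}
and we abbreviate $[\widehat U(\cdot,\xi)]_\xi$ to $[\widehat U]_\xi$.

\begin{theo}[Global solutions of the fluid system]\label{theo:NSF}
There is $\eta_1>0$ such that, if $\|\widehat U_0\|_{E_\xi}\le\eta_1$, then \eqref{eq:NSF} has a unique global mild solution $U\in\mathscr Y$. It satisfies $\|U\|_{\mathscr Y}\lesssim\|\widehat U_0\|_{E_\xi}$, and the matrix $Z:=U\otimes U$ satisfies
\begin{equation}\label{eq:Z}
\int[\widehat Z]_\xi\,\d\xi\lesssim\|\widehat U_0\|_{E_\xi}^2 .
\end{equation}
\end{theo}

Existence and uniqueness are \cite[Theorem~2.2]{CC}. The additional bound~\eqref{eq:Z} rests on the $L^1$-in-time smoothing of the heat equation at fixed frequency, which is also the mechanism behind the theorem of Lei and Lin~\cite{LL}.

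\subsection{Hydrodynamic limit}

Set
$$
e(v)=\frac{|v|^2-5}2,\qquad\cA=\Big(v\otimes v-\frac{|v|^2}3I\Big)\sqrt\mu,\qquad\cB=e(v)\,v\sqrt\mu .
$$
The entries of $\cA$ and $\cB$ are orthogonal to $\Ker L$. Let $\widetilde\cA$ and $\widetilde\cB$ be the solutions of $-L\widetilde\cA=\cA$ and $-L\widetilde\cB=\cB$ that are orthogonal to $\Ker L$ (see Lemma~\ref{lem:inverse}). The coefficients in~\eqref{eq:NSF} are the usual ones~\cite{BGL}, namely the positive numbers
\begin{equation}\label{eq:nu}
\nu_1=\frac1{10}\sum_{i,j}\la\widetilde\cA_{ij},\cA_{ij}\ra,\qquad\nu_2=\frac2{15}\sum_i\la\widetilde\cB_i,\cB_i\ra .
\end{equation}
To the fluid solution we attach
\begin{equation}\label{eq:g}
g=\Big(\rho+u\cdot v+\theta\,\frac{|v|^2-3}2\Big)\sqrt\mu=(u\cdot v+\theta e)\sqrt\mu,\qquad g_0=g_{|t=0}.
\end{equation}
Note that $\|\widehat g\|_H^2=|\widehat u|^2+\frac52|\widehat\theta|^2$ is comparable to $|\widehat U|^2$.

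\begin{theo}[Hydrodynamic limit]\label{theo:limit}
There is $0<\eta_2<\min(\eta_0,\eta_1)$ with the following property. Let $\eps\in(0,1]$ and suppose that
\begin{equation}\label{eq:small}
\eta:=\max\big(\|\widehat f_0^\eps\|_{E_\xi H},\|\widehat g_0\|_{E_\xi H}\big)\le\eta_2 .
\end{equation}
Then the solutions given by Theorems~\ref{theo:B} and~\ref{theo:NSF} satisfy
\begin{equation}\label{eq:main}
\|\widehat f^\eps-\widehat g\|_{L^1_\xi L^\infty_tH}\lesssim\|\widehat f_0^\eps-\widehat g_0\|_{L^1_\xi H}+\big\|\min(1,\eps|\xi|)\,\widehat g_0\big\|_{L^1_\xi H}+\eps\eta^2 .
\end{equation}
In particular, if \eqref{eq:small} holds for every $\eps\in(0,1]$ and $\|\widehat f_0^\eps-\widehat g_0\|_{L^1_\xi H}\to0$, then
$$
\lim_{\eps\to0}\|\widehat f^\eps-\widehat g\|_{L^1_\xi L^\infty_tH}=0 .
$$
\end{theo}

\begin{rem}
\begin{enumerate}
\item The last assertion is \cite[Theorem~2.3]{CC}. Since $\min(1,\eps|\xi|)\le\eps^\delta|\xi|^\delta$, estimate~\eqref{eq:main} also contains the rate $\eps^\delta$ obtained there when $\la\xi\ra^\delta\widehat g_0\in L^1_\xi H$, for every $\delta\in(0,1]$.

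\item For soft potentials, \cite{CC} also allows data with a weight $\la v\ra^\ell$, $\ell\ge0$. Such data are covered here, and by uniqueness a solution in the weighted space is the solution of Theorem~\ref{theo:B}. The propagation of weights and the decay rates of \cite[Theorem~2.1]{CC} are not part of the limit theorem. We neither use nor reprove them.
\end{enumerate}
\end{rem}

We now place the proof among earlier ones. The formal derivation of~\eqref{eq:NSF}, including the algebraic identities of Section~\ref{sec:corrector}, is that of Bardos, Golse and Levermore~\cite{BGL}. For renormalized solutions we refer to~\cite{GSR,SR}. Near equilibrium and without cutoff, Jiang, Xu and Zhao~\cite{JXZ} obtained the limit in a weak topology from uniform Sobolev bounds.

The strong convergence results closest to Theorem~\ref{theo:limit} follow Bardos and Ukai~\cite{BU} and rely on spectral expansions of Ellis--Pinsky type~\cite{EP}. This is the case of~\cite{GT,CRT,CC}. It is also the case of the later works~\cite{GL,CGT}, which allow large fluid data but assume a spectral gap. In~\cite{CC}, the spectral theorems of Yang and Yu~\cite{YY,YY2} are used to split both the semigroup and the Duhamel term into seventeen pieces. The acoustic pieces of the latter require an integration by parts in time, its remainder is treated separately for hard and soft potentials, and a density argument concludes.

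Our argument descends instead from the truncated Hilbert expansions of Caflisch~\cite{Caf}, De~Masi, Esposito and Lebowitz~\cite{DEL} and Guo~\cite{Guo}, which use several correctors and smooth fluid solutions. See also~\cite{DLSY}, where Wiener-type norms are used for the diffusive limit of Couette flow. We keep a single corrector $h$, for which
\begin{equation}\label{eq:defect}
\Big(\partial_t+\frac1\eps v\cdot\nabla_x-\frac1{\eps^2}L\Big)(g+\eps h)=\frac1\eps\Gamma(g,g)+\P^\perp(v\cdot\nabla_xh)+\eps\,\partial_th .
\end{equation}
Three observations make this sufficient. The defect $\P^\perp(v\cdot\nabla_xh)$ is of order one but orthogonal to $\Ker L$, so it enters the energy inequality with a factor $\eps$. The defect $\eps\,\partial_th$ is integrable in time at each frequency, thanks to~\eqref{eq:Z}. Finally, the corrector loses one power of $|\xi|$ on the data, but it is needed only where $\eps|\xi|\le1$.

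The only kinetic estimates that we import are the four inequalities \eqref{eq:norm}--\eqref{eq:weight}. They concern the velocity variable alone and involve neither transport nor $\eps$.

\subsection{Organization of the paper}

Section~\ref{sec:linear} contains the linear estimates. Theorems~\ref{theo:B}, \ref{theo:NSF} and~\ref{theo:limit} are proved in Sections~\ref{sec:wpB}, \ref{sec:wpNSF} and~\ref{sec:limit}, respectively.

\section{Linearized Boltzmann operator}\label{sec:linear}

Under~\eqref{eq:range}, the following estimates are known. By \cite[Propositions~2.1 and~2.2]{AMUXY1}, for some $\lambda>0$,
\begin{gather}
\|\la v\ra^{\gamma/2+s}f\|_H+\|\la v\ra^{\gamma/2}f\|_{H^s_v}\lesssim\|f\|_V\lesssim\|\la v\ra^{\gamma/2+s}f\|_{H^s_v},\label{eq:norm}\\
-\la Lf,f\ra\ge\lambda\|\P^\perp f\|_V^2,\qquad\|Lf\|_{V'}\lesssim\|\P^\perp f\|_V.\label{eq:coer}
\end{gather}
By \cite[Theorem~2.1]{GS} and~\cite{AMUXY2} (see also~\cite{MS}), for $\gamma>\max\{-3,-\frac32-2s\}$,
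\begin{equation}\label{eq:tri}
\|\Gamma(f,g)\|_{V'}\lesssim\|f\|_H\|g\|_V .
\end{equation}
By \cite[Lemma~2.6]{GS}, for each $\ell\ge0$ there are $c,C>0$ such that every real $\phi$ in the Schwartz space $\cS$ satisfies
\begin{equation}\label{eq:weight}
-\la L\phi,\la v\ra^{2\ell}\phi\ra\ge c\,\|\la v\ra^{\ell+\gamma/2+s}\phi\|_H^2-C\|\phi\|^2_{L^2(|v|\le C)} .
\end{equation}

We record two consequences of~\eqref{eq:norm}. First, since $\gamma/2+s>-1$, we have $\|\la v\ra^{-1}f\|_H\lesssim\|f\|_V$ and, by duality, $\|f\|_{V'}\lesssim\|\la v\ra f\|_H$. Hence $\P$ is bounded on $V$ and on $V'$. Moreover, if $W$ is the Hilbert space with norm $\|f\|_W^2=\|f\|_V^2+\|\la v\ra^2f\|_H^2$, then
\begin{equation}\label{eq:W}
\|f\|_H+\|f\|_V+\|vf\|_{V'}\lesssim\|f\|_W .
\end{equation}

Second, let $\chi_n(v)=\chi(v/n)$, where $\chi\in C_c^\infty$ takes values in $[0,1]$ and equals $1$ near the origin. Uniformly in $n\ge1$ we have $|\chi_n(v')-\chi_n(v)|\lesssim\min(1,|v-v_*|\vartheta)$, and
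$$
\iint B\mu(v_*)\min(1,|v-v_*|\vartheta)^2\,\d\sigma\,\d v_*\lesssim\int|v-v_*|^{\gamma+2s}\mu(v_*)\,\d v_*\lesssim\la v\ra^{\gamma+2s}.
$$
By \eqref{eq:V}, \eqref{eq:norm} and dominated convergence, every $f\in V$ therefore satisfies
\begin{equation}\label{eq:cutoff}
\|\chi_nf\|_V\lesssim\|f\|_V,\qquad\chi_nf\to f\ \text{ in }V .
\end{equation}
Mollifying $\chi_nf$, we see that $C_c^\infty$ is dense in $V$ and in $V\cap H$.

\subsection{Inversion of $L$}

The next lemma, of a classical type, shows that the entries of $\widetilde\cA$ and $\widetilde\cB$ belong to $W$. It is the only place where~\eqref{eq:weight} is used.

\begin{lem}\label{lem:inverse}
Let $\psi\in\cS$ be real with $\P\psi=0$. There is a unique $\widetilde\psi\in V$ such that $\P\widetilde\psi=0$ and $-L\widetilde\psi=\psi$, and it belongs to $W$.
\end{lem}

\begin{proof}
Uniqueness follows from~\eqref{eq:coer}. For existence we work with real functions, and put $\cS_0=\P^\perp\cS$, $W_0=\P^\perp W$ and $m=M+\la v\ra^6$. If the constant $M$ is large, then \eqref{eq:coer} and \eqref{eq:weight} with $\ell=3$ give $-\la\phi,L(m\phi)\ra\gtrsim\|\phi\|_W^2$ for $\phi\in\cS_0$. Consequently
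$$
|\la\psi,m\phi\ra|\le\|m\psi\|_H\|\phi\|_W\lesssim\|m\psi\|_H\|L(m\phi)\|_{W_0'} .
$$
By the Hahn--Banach theorem, there is $\widetilde\psi\in W_0$ with $-\la\widetilde\psi,L(m\phi)\ra=\la\psi,m\phi\ra$ for all $\phi\in\cS_0$. Thus the distribution $L\widetilde\psi+\psi$ vanishes on $m\cS_0$. It also vanishes on $\Ker L$. Now $m\cS_0$ has codimension five in $\cS$, and it meets $\Ker L$ only at $0$, because $m\phi\in\Ker L$ forces $\la m\phi,\phi\ra=0$. Hence $\cS=m\cS_0\oplus\Ker L$, and $L\widetilde\psi+\psi=0$.
\end{proof}

\subsection{Energy estimates}

In this subsection $\xi$ and $\eps\in(0,1]$ are fixed, and functions depend on $(t,v)$ only. We consider
\begin{equation}\label{eq:lin}
\partial_tf+\frac\ii\eps(v\cdot\xi)f-\frac1{\eps^2}Lf=\frac1\eps S+R,\qquad f(0)=f_0 .
\end{equation}

\begin{prop}\label{prop:energy}
Let $f_0\in H$, $R\in L^1_tH$ and $S\in L^2_tV'$, with $\P S=0$. Then \eqref{eq:lin} has a unique distributional solution $f\in C(\R_+;H)\cap L^2_{\mathrm{loc}}(\R_+;V)$, and
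\begin{equation}\label{eq:energy}
\|f\|_{L^\infty_tH}+\frac1\eps\|\P^\perp f\|_{L^2_tV}\lesssim\|f_0\|_H+\|S\|_{L^2_tV'}+\|R\|_{L^1_tH}.
\end{equation}
\end{prop}

\begin{proof}
The transport term is skew-symmetric, so
\begin{equation}\label{eq:identity}
\frac12\frac{\d}{\d t}\|f\|_H^2=\re\big\la\eps^{-2}Lf+\eps^{-1}S+R,f\big\ra .
\end{equation}
Since $\la S,f\ra=\la S,\P^\perp f\ra$, \eqref{eq:coer} and Young's inequality bound the right-hand side by
$$
-\frac\lambda{2\eps^2}\|\P^\perp f\|_V^2+\frac1{2\lambda}\|S\|_{V'}^2+\|R\|_H\|f\|_H .
$$
Integration in time gives~\eqref{eq:energy}.

It remains to construct $f$ and to justify~\eqref{eq:identity}. By approximation we may assume that $R\in L^2_tH$. Replace $v\cdot\xi$ by the bounded function $\chi_n\,v\cdot\xi$. By~\eqref{eq:coer}, the resulting operator is bounded from $V\cap H$ to its dual and is coercive up to a multiple of $\|\cdot\|_H^2$. Lions' theorem \cite[Chapter~XVIII]{DL} then provides a solution, which obeys~\eqref{eq:energy} uniformly in $n$. A weak limit solves~\eqref{eq:lin}.

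Now let $f$ be any solution that lies in $L^\infty_tH\cap L^2_tV$ on bounded time intervals. On such intervals, $\chi_nf\in L^2_t(V\cap H)$ and $\partial_t(\chi_nf)\in L^2_t(V\cap H)'$. Hence $\chi_nf$ is continuous in $H$, and
$$
\frac12\frac{\d}{\d t}\|\chi_nf\|_H^2=\re\big\la\eps^{-2}Lf+\eps^{-1}S+R,\chi_n^2f\big\ra .
$$
Integrating and letting $n\to\infty$ with~\eqref{eq:cutoff}, we obtain~\eqref{eq:identity}, and with it uniqueness. Finally $f$ is weakly continuous and its norm is continuous, so $f\in C(\R_+;H)$.
\end{proof}

\begin{rem}\label{rem:mild}
For $S=R=0$, Proposition~\ref{prop:energy} defines the semigroup generated by $\eps^{-2}(L-\ii\eps v\cdot\xi)$. The general solution is given by Duhamel's formula, extended to $V'$-valued sources by means of~\eqref{eq:energy}. Accordingly, $f^\eps$ is a \emph{mild solution} of~\eqref{eq:B} if, for almost every $\xi$, the function $\widehat f^\eps(\cdot,\xi)$ solves~\eqref{eq:lin} with datum $\widehat f_0^\eps(\xi)$, $R=0$ and $S=\widehat\Gamma(f^\eps,f^\eps)(\xi)$. Here $\widehat\Gamma(f,g)(\xi)=\int\Gamma(\widehat f(\xi-\zeta),\widehat g(\zeta))\,\d\zeta$.
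\end{rem}

\begin{prop}\label{prop:macro}
If $R=0$, the solution of Proposition~\ref{prop:energy} also satisfies
$$
\|a(\xi)\P f\|_{L^2_tH}\lesssim\|f_0\|_H+\|S\|_{L^2_tV'} .
$$
\end{prop}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $H$ onto the span of the functions $v^\alpha\sqrt\mu$ with $|\alpha|\le3$, and set
$$
K=\ii\,\Pi\,(\xi\cdot\nabla_v)\,\Pi .
$$
This operator is self-adjoint. Because the range of $\Pi$ is a finite-dimensional subspace of $\cS$, we have $\|K\phi\|_W\lesssim|\xi|\,\|\la v\ra^{-1}\phi\|_H$. If $\phi\in\Ker L$, then $K\phi=\ii\,\xi\cdot\nabla_v\phi$, and an integration by parts gives
\begin{equation}\label{eq:comm}
2\re\la-\ii(v\cdot\xi)\phi,K\phi\ra=-\int(v\cdot\xi)\,\xi\cdot\nabla_v|\phi|^2\,\d v=|\xi|^2\|\phi\|_H^2 .
\end{equation}

The function $J=\la f,Kf\ra$ depends on finitely many moments of $f$, so it is locally absolutely continuous, with
$$
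\eps J'=2\re\big\la-\ii(v\cdot\xi)f+\eps^{-1}Lf+S,Kf\big\ra .
$$
Put $d=\eps^{-1}\|\P^\perp f\|_V+\|S\|_{V'}$. We split $f=\P f+\P^\perp f$ in the transport term, and apply \eqref{eq:comm} to $\P f$ and \eqref{eq:coer} to $Lf$. This yields
$$
\eps J'\ge|\xi|^2\|\P f\|_H^2-C|\xi|\la\xi\ra\,d\,\|f\|_V .
$$
Divide by $\la\xi\ra^2$ and use $a\|f\|_V\lesssim a\|\P f\|_H+d$. By Young's inequality,
$$
\tfrac12a^2\|\P f\|_H^2\le\eps\la\xi\ra^{-2}J'+Cd^2 .
$$
Since $|J|\lesssim|\xi|\|f\|_H^2$, integrating in time and using~\eqref{eq:energy} finishes the proof.
\end{proof}

\section{Well-posedness for the rescaled Boltzmann equation}\label{sec:wpB}

\subsection{Nonlinear estimates}

From~\eqref{eq:tri}, Minkowski's inequality and H\"older's inequality in time, we get the following bounds at each frequency, where $*$ is convolution in $\xi$:
\begin{equation}\label{eq:conv}
\|\widehat\Gamma(f,g)\|_{L^2_tV'}\lesssim\|\widehat f\|_{L^\infty_tH}*\|\widehat g\|_{L^2_tV},\qquad
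\|\widehat\Gamma(f,g)\|_{L^2_tV'}\lesssim\|\widehat f\|_{L^2_tH}*\|\widehat g\|_{L^\infty_tV}.
\end{equation}
All norms on $\Ker L$ are equivalent, so the second inequality in~\eqref{eq:E} gives
\begin{equation}\label{eq:L2V}
\|\widehat f\|_{L^1_\xi L^2_tV}\lesssim\|f\|_{\mathscr X}.
\end{equation}
Together with the first inequalities in~\eqref{eq:E} and~\eqref{eq:conv}, this shows that
\begin{equation}\label{eq:bil}
\|\widehat\Gamma(f,g)\|_{E_\xi L^2_tV'}\lesssim\|f\|_{\mathscr X}\|g\|_{\mathscr X}.
\end{equation}

\subsection{Proof of Theorem~\ref{theo:B}}\label{sec:fixed}

Define $f_{\mathrm{lin}}$ by solving~\eqref{eq:lin}, at each frequency, with datum $\widehat f_0^\eps(\xi)$ and no source. Define $\Psi(f,g)$ by solving it with zero datum, $R=0$ and $S=\frac12(\widehat\Gamma(f,g)+\widehat\Gamma(g,f))$. This source is admissible by~\eqref{eq:cons}. At $\xi=0$ the projection of these solutions on $\Ker L$ is constant in time, so the constraint on the torus is preserved. Propositions~\ref{prop:energy} and~\ref{prop:macro} and estimate~\eqref{eq:bil} give
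$$
\|f_{\mathrm{lin}}\|_{\mathscr X}\le C\|\widehat f_0^\eps\|_{E_\xi H},\qquad\|\Psi(f,g)\|_{\mathscr X}\le C\|f\|_{\mathscr X}\|g\|_{\mathscr X},
$$
with $C$ independent of $\eps$. If $8C^2\eta_0\le1$, the map $f\mapsto f_{\mathrm{lin}}+\Psi(f,f)$ is a contraction of the closed ball of radius $2C\|\widehat f_0^\eps\|_{E_\xi H}$. Its fixed point is the required solution $f^\eps$.

If $f^\eps+k\in\mathscr X$ is another solution, then $k=\Psi(2f^\eps+k,k)$. The norm $N(T)$ of $k$, computed over the time interval $[0,T]$, thus satisfies $N(T)\lesssim(\eta_0+N(T))N(T)$. When $p=\infty$, we compute it with the weaker norm corresponding to $p=2$. By dominated convergence $N$ is continuous, and $N(0)=0$. For small $\eta_0$ it follows that $N\equiv0$. \qed

\section{Well-posedness for the Navier-Stokes-Fourier system}\label{sec:wpNSF}

For $\xi\ne0$ we have $\widehat q=-|\xi|^{-2}(\xi\otimes\xi):\widehat{u\otimes u}$. Hence~\eqref{eq:NSF} says that each component $z$ of $\widehat U(\cdot,\xi)$ solves
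\begin{equation}\label{eq:heat}
\partial_tz+\nu|\xi|^2z=|\xi|\,y,\qquad z(0)=z_0 .
\end{equation}
Here $\nu\in\{\nu_1,\nu_2\}$, and $y$ is a linear combination of the entries of $\widehat Z(\cdot,\xi)$ whose coefficients are bounded in $\xi$ and independent of time. These equations propagate the condition $\Div_xu=0$ and, on the torus, the vanishing of the mean.

\begin{lem}\label{lem:heat}
The solution of~\eqref{eq:heat} satisfies
\begin{align}
\|z\|_{L^\infty_t}+\||\xi|z\|_{L^2_t}&\lesssim|z_0|+\|y\|_{L^2_t},\label{eq:h1}\\
\|\partial_tz\|_{L^1_t}&\lesssim|z_0|+\||\xi|y\|_{L^1_t},\label{eq:h2}\\
|\xi|\,[z]_\xi&\lesssim|\xi||z_0|+[y]_\xi.\label{eq:h3}
\end{align}
\end{lem}

\begin{proof}
For $\xi=0$, $z$ is constant and there is nothing to prove. Otherwise let $\kappa(t)=|\xi|^2e^{-\nu|\xi|^2t}$, so that $\|\kappa\|_{L^1_t}\lesssim1$ and $\|\kappa\|_{L^2_t}\lesssim|\xi|$. Writing $\star$ for convolution on $\R_+$, we have
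$$
|\xi|z=|\xi|z_0e^{-\nu|\xi|^2t}+\kappa\star y,\qquad[e^{-\nu|\xi|^2t}]_\xi\lesssim1 .
$$
Young's inequality gives~\eqref{eq:h1}. It also gives $\||\xi|^2z\|_{L^1_t}\lesssim|z_0|+\||\xi|y\|_{L^1_t}$, and then \eqref{eq:h2} follows from the equation. Finally $\partial_t(\kappa\star y)=y(0)\kappa+\kappa\star\partial_ty$, so $[\kappa\star y]_\xi\lesssim[y]_\xi$. This proves~\eqref{eq:h3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:NSF}]
By~\eqref{eq:E} we have $\|\widehat U\|_{L^1_\xi L^2_t}\lesssim\|U\|_{\mathscr Y}$, and therefore
$$
\|\widehat{U_1\otimes U_2}\|_{E_\xi L^2_t}\le\|\widehat U_1\|_{E_\xi L^\infty_t}\|\widehat U_2\|_{L^1_\xi L^2_t}\lesssim\|U_1\|_{\mathscr Y}\|U_2\|_{\mathscr Y}.
$$
In view of~\eqref{eq:h1}, the argument of Section~\ref{sec:fixed} gives existence, uniqueness and the bound on $\|U\|_{\mathscr Y}$.

Next, $|\xi|\le|\xi-\zeta|+|\zeta|$ and the Cauchy--Schwarz inequality in time give
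$$
\||\xi|\widehat Z\|_{L^1_\xi L^1_t}\le2\||\xi|\widehat U\|_{L^1_\xi L^2_t}\|\widehat U\|_{L^1_\xi L^2_t}\lesssim\|\widehat U_0\|_{E_\xi}^2 .
$$
So $\int[\widehat U]_\xi\,\d\xi\lesssim\|\widehat U_0\|_{E_\xi}$ by~\eqref{eq:h2}. The same triangle inequality and the Leibniz rule show that $[z_1z_2]_\xi\le[z_1]_{\xi-\zeta}[z_2]_\zeta$. Hence $\int[\widehat Z]_\xi\,\d\xi\le\big(\int[\widehat U]_\xi\,\d\xi\big)^2$, which proves~\eqref{eq:Z}.
\end{proof}

\section{Hydrodynamic limit}\label{sec:limit}

\subsection{The corrector}\label{sec:corrector}

Let $U$ be the solution of Theorem~\ref{theo:NSF} and let $g$ be given by~\eqref{eq:g}. We define
\begin{equation}\label{eq:h}
h=\frac12\P^\perp\Big(\frac{g^2}{\sqrt\mu}\Big)-\widetilde\cA:\nabla_xu-\widetilde\cB\cdot\nabla_x\theta+\Big(q+\frac{|u|^2}3+(\nu_2\nabla_x\theta-\theta u)\cdot v\Big)\sqrt\mu .
\end{equation}
The first three terms make up $\P^\perp h$, and the last one is $\P h$. By Lemma~\ref{lem:inverse}, $h$ is a finite sum of fixed elements of $W$, each multiplied by $q$ or by an entry of $\nabla_xU$ or of $Z$. Therefore \eqref{eq:W} and~\eqref{eq:h3} give, for almost every $\xi$,
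\begin{equation}\label{eq:hbound}
\begin{aligned}
\|\widehat h\|_{L^\infty_tW}+\|(v\cdot\xi)\widehat h\|_{L^2_tV'}+\|\partial_t\widehat h\|_{L^1_tH}
&\lesssim|\xi|[\widehat U]_\xi+[\widehat Z]_\xi\\
&\lesssim|\xi||\widehat U_0(\xi)|+[\widehat Z]_\xi .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:corrector}
We have
\begin{equation}\label{eq:two}
Lh+\Gamma(g,g)=v\cdot\nabla_xg,\qquad\partial_tg+\P(v\cdot\nabla_xh)=0 .
\end{equation}
Consequently \eqref{eq:defect} holds.
\end{lem}

These identities are linear in $(U,Z,q)$ with coefficients independent of $(t,x)$. They may thus be read as identities between Fourier transforms, for almost every $(t,\xi)$.

\begin{proof}
Write $g=\varphi\sqrt\mu$. Since $\varphi=u\cdot v+\theta e$ is a collision invariant, $\varphi'+\varphi'_*=\varphi+\varphi_*$ in the usual shorthand. Squaring gives
$$
\varphi'\varphi'_*-\varphi\varphi_*=-\tfrac12\big((\varphi')^2+(\varphi'_*)^2-\varphi^2-\varphi_*^2\big),
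$$
so that $\Gamma(g,g)=-\frac12L(\varphi^2\sqrt\mu)$. Also, $\Div_xu=0$ implies $v\cdot\nabla_xg=\cA:\nabla_xu+\cB\cdot\nabla_x\theta$. This proves the first identity.

For the second, recall that $L$ commutes with orthogonal transformations. The pairings of $\widetilde\cA$ with $\cB$ and of $\widetilde\cB$ with $\cA$ therefore vanish by parity. The other two pairings are isotropic tensors. As $\cA$ is symmetric and trace-free, \eqref{eq:nu} identifies them:
$$
\la\widetilde\cA_{ij},\cA_{kl}\ra=\nu_1\big(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}-\tfrac23\delta_{ij}\delta_{kl}\big),\qquad\la\widetilde\cB_i,\cB_j\ra=\tfrac52\nu_2\delta_{ij}.
$$
From $\int|v|^{2k}\mu\,\d v=3,15,105$ for $k=1,2,3$, we also find
$$
\tfrac12\la\varphi^2\sqrt\mu,\cA\ra=u\otimes u-\tfrac13|u|^2I,\qquad\tfrac12\la\varphi^2\sqrt\mu,\cB\ra=\tfrac52\theta u .
$$
Using $v\otimes v\sqrt\mu=\cA+\frac13|v|^2\sqrt\mu\,I$, we obtain the moments of $g$ and the corresponding fluxes of $h$:
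\begin{align*}
\la g,\sqrt\mu\ra&=-\theta,&\la h,v\sqrt\mu\ra&=-(\theta u-\nu_2\nabla_x\theta),\\
\la g,v\sqrt\mu\ra&=u,&\la h,v\otimes v\sqrt\mu\ra&=u\otimes u+qI-\nu_1\big(\nabla_xu+(\nabla_xu)^{\mathsf T}\big),\\
\la g,e\sqrt\mu\ra&=\tfrac52\theta,&\la h,e\,v\sqrt\mu\ra&=\tfrac52(\theta u-\nu_2\nabla_x\theta).
\end{align*}
In each row, the time derivative of the left entry plus the divergence of the right entry vanishes, by~\eqref{eq:NSF}. Since $\sqrt\mu$, $v_j\sqrt\mu$ and $e\sqrt\mu$ span $\Ker L$, this is the second identity.

Finally, $Lg=0$, so the left-hand side of~\eqref{eq:defect} equals
$$
\frac1\eps(v\cdot\nabla_xg-Lh)+(\partial_tg+v\cdot\nabla_xh)+\eps\,\partial_th,
$$
and \eqref{eq:two} turns this into the right-hand side.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:limit}}

Set $w=f^\eps-g$, $w_0=f_0^\eps-g_0$ and
$$
D=\widehat\Gamma(f^\eps,f^\eps)-\widehat\Gamma(g,g).
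$$
By~\eqref{eq:cons}, $\P D=0$. We claim that, for almost every $\xi$,
\begin{equation}\label{eq:mode}
\|\widehat w(\xi)\|_{L^\infty_tH}\lesssim\|\widehat w_0(\xi)\|_H+\|D(\xi)\|_{L^2_tV'}+\min(1,\eps|\xi|)|\widehat U_0(\xi)|+\eps[\widehat Z]_\xi .
\end{equation}

\medskip\noindent\textit{Step 1: Frequencies $\eps|\xi|\le1$.}
Subtract~\eqref{eq:defect} from~\eqref{eq:B}. The function $\widehat w-\eps\widehat h$ belongs to $C(\R_+;H)\cap L^2_{\mathrm{loc}}(\R_+;V)$ and solves~\eqref{eq:lin} with datum $\widehat w_0-\eps\widehat h_{|t=0}$ and
$$
S=D-\ii\eps\,\P^\perp\big((v\cdot\xi)\widehat h\big),\qquad R=-\eps\,\partial_t\widehat h .
$$
The energy inequality~\eqref{eq:energy} gives
$$
\|\widehat w\|_{L^\infty_tH}\lesssim\|\widehat w_0\|_H+\|D\|_{L^2_tV'}+\eps\Big(\|\widehat h\|_{L^\infty_tH}+\|(v\cdot\xi)\widehat h\|_{L^2_tV'}+\|\partial_t\widehat h\|_{L^1_tH}\Big),
$$
and \eqref{eq:mode} follows from~\eqref{eq:hbound}.

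\medskip\noindent\textit{Step 2: Frequencies $\eps|\xi|>1$.}
Here we estimate the two solutions separately. The function $\Gamma(g,g)$ is a linear combination of the entries of $Z$ with fixed coefficients in $V'$, so $\|\widehat\Gamma(g,g)\|_{V'}\lesssim|\widehat Z|$. Applying \eqref{eq:energy} to $\widehat f^\eps$ and \eqref{eq:h1} to $\widehat U$, we get
$$
\|\widehat f^\eps\|_{L^\infty_tH}+\|\widehat g\|_{L^\infty_tH}\lesssim\|\widehat w_0\|_H+|\widehat U_0|+\|D\|_{L^2_tV'}+\|\widehat Z\|_{L^2_t}.
$$
Since $\|\widehat Z\|_{L^2_t}\le|\xi|^{-1}[\widehat Z]_\xi\le\eps[\widehat Z]_\xi$, \eqref{eq:mode} holds in this range too.

\medskip\noindent\textit{Step 3: Conclusion.}
Because $\P^\perp w=\P^\perp f^\eps$, we have
$$
D=\widehat\Gamma(w,f^\eps)+\widehat\Gamma(g,\P w)+\widehat\Gamma(g,\P^\perp f^\eps).
$$
We apply the second bound in~\eqref{eq:conv} to the middle term, and the first bound to the other two. With~\eqref{eq:E}, \eqref{eq:L2V} and Theorems~\ref{theo:B} and~\ref{theo:NSF}, this gives
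\begin{align*}
\|D\|_{L^1_\xi L^2_tV'}&\lesssim\big(\|\widehat f^\eps\|_{L^1_\xi L^2_tV}+\|\widehat g\|_{L^1_\xi L^2_tH}\big)\|\widehat w\|_{L^1_\xi L^\infty_tH}+\|\widehat g\|_{L^1_\xi L^\infty_tH}\|\P^\perp\widehat f^\eps\|_{L^1_\xi L^2_tV}\\
&\lesssim\eta\,\|\widehat w\|_{L^1_\xi L^\infty_tH}+\eps\eta^2 .
\end{align*}
Integrating~\eqref{eq:mode} in $\xi$ and using~\eqref{eq:Z}, we arrive at
$$
\|\widehat w\|_{L^1_\xi L^\infty_tH}\lesssim\|\widehat w_0\|_{L^1_\xi H}+\big\|\min(1,\eps|\xi|)\,\widehat g_0\big\|_{L^1_\xi H}+\eps\eta^2+\eta\,\|\widehat w\|_{L^1_\xi L^\infty_tH}.
$$
The left-hand side is finite, so it absorbs the last term once $\eta_2$ is small enough. This proves~\eqref{eq:main}. The second term on the right of~\eqref{eq:main} tends to zero with $\eps$ by dominated convergence, which proves the last assertion of the theorem. \qed

\end{document}
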